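\documentclass{article}
\usepackage{amsmath}

\newcommand\pt{p_{\rm\scriptscriptstyle T}}
\newcommand\Pt{P_{\rm\scriptscriptstyle T}}
\newcommand\mt{m_{\rm\scriptscriptstyle T}}
\newcommand\as{\alpha_s}
\newcommand\Lb{\bar\Lambda}
\newcommand\Db{\bar\Delta}

\begin{document}
\title{HEAVY FLAVOUR FRAGMENTATION\\ AT ALL TRANSVERSE MOMENTA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The use of $e^+e^-$ data to fix the effect of fragmentation in $b$
hadroproduction is extended from $\pt\gg m$ to the bulk of the cross
section. The correction of order $\Lambda/m$ is related to the mean impulse
that the colour field gives to the quark. For a large number of colours, and
neglecting spectator interactions, it is shown to depend only on the second
moment of the fragmentation function and on the masses, in gluon fusion as
well as in quark annihilation. The momentum rescaling used in current
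calculations gives the right transverse momentum, but the wrong rapidity.
When applied in the collider frame, it overestimates the central cross
section by about 8\% at $\pt=5$~GeV. A formula that replaces it, with no new
parameter, is given.
\end{abstract}

\section{Introduction}
Bottom production is computed for quarks and measured for hadrons, and the
step between the two has a large effect on the comparison. Cacciari and Nason
\cite{CN,Nason} pointed out that hadronic cross sections depend on the low
moments of the fragmentation function. By fitting the second moment to
$e^+e^-$ data, within the FONLL framework \cite{FONLL}, they reduced the ratio
of the Tevatron data to theory from 2.9 to 1.7.

As stressed in ref.~\cite{Nason}, the method rests on a convolution formula
that is justified when the transverse momentum $\pt$ is much larger than the
quark mass $m$, and is otherwise a model. Most $b$ quarks are produced with
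$\pt$ of order $m$. In this paper I derive the leading effect of
fragmentation in that region, and show that the second moment is still enough
to determine it.

\section{Differential distributions}
The perturbative calculation has advanced considerably. Distributions of $b$
quarks are known at NNLO \cite{Catani}, and have been matched to a parton
shower \cite{MiNNLO}. The most accurate prediction for $B$ hadrons, at
NNLO+NNLL, agrees well with the data \cite{CGMP}. Measurements now reach well
below $\pt=m$, also at central rapidity \cite{ALICE}.

Fragmentation at moderate $\pt$ is instead still treated with a recipe. In
ref.~\cite{CGMP}, as in ref.~\cite{CN}, the three-momentum of the quark is
rescaled. It is known that the outcome depends on the variable that is
rescaled and on the frame \cite{RunII,MS}. In string models the heavy hadron
is dragged towards the beam remnant to which it is colour connected
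\cite{NS}, by an amount that depends on the model.

The form of the $\Lambda/m$ correction is known for the fragmentation
function itself \cite{JR,NW}. At finite $\pt/m$, the closest work is by
Makarov, Melnikov, Nason and Ozcelik \cite{MMNO1,MMNO2}. They computed the
terms linear in a small gluon mass, at one loop, for single top production
and for $q\bar q\to t\bar t$, and expressed them as momentum shifts attached
to colour dipoles. Their method does not cover gluon fusion, and does not
give the size of the non-perturbative coefficient. The cancellation of linear
terms in pair production has recently been studied also in a non-Abelian
theory with massive gluons \cite{FHMT}. The main argument given below uses
neither a gluon mass nor an expansion in the coupling of the soft field. It
reproduces the shifts of ref.~\cite{MMNO2} as a special case.

\section{Fragmentation}\label{sec:frag}
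Let $p=mv$, $\pt$ and $y$ be the momentum, transverse momentum and rapidity
of the quark, with $\mt^2=m^2+\pt^2$. Let $P$, $\Pt$ and $Y$ be those of the
weakly decaying hadron. I sum over hadron species, and call their mean mass
$M=m+\Lb$. The usual formula is
\begin{equation}\label{conv}
\frac{d\sigma^H}{d\Pt}=\int\frac{dz}{z}\,D(z)\,
\frac{d\sigma^b}{d\pt}\bigg|_{\pt=\Pt/z}\;,
\end{equation}
where the moments $D_N=\int dz\,z^{N-1}D(z)$, with $D_1=1$, are the ratios of
the measured to the computed moments in $e^+e^-$ annihilation. It is
completed by the recipe \cite{CGMP}
\begin{equation}\label{recipe}
\vec P=z\,\vec p\;,\qquad P^0=\sqrt{\vec P^{\,2}+M^2}\;.
\end{equation}

To go beyond this recipe I use the following ingredients.
\begin{itemize}
\item[1] The standard separation of scales \cite{CSS,QS,HQET}. Corrections to
the parton model for unpolarized beams start at twist four. Soft fields enter
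short-distance processes through local gauge-invariant operators. They couple
to a heavy quark as in the heavy quark effective theory, and to a jet or a
beam remnant as to a Wilson line carrying its total colour.
\item[2] The neglect of secondary interactions among the spectators.
\item[3] The limit of a large number of colours $N_c$ \cite{largeN}. Up to
terms of order $1/N_c^2$, different colour flows do not interfere, and the
average of a product of Wilson loops is the product of the averages.
\end{itemize}
Item 1 is assumed, as in other treatments of power corrections, and is not
proved here. Items 2 and 3 are approximations, to which I return in
sections \ref{sec:check} and \ref{sec:concl}. Observables are taken to be
smooth on the hadronic scale $\Lambda$.

At large $N_c$ the quark has a single colour partner. The main result is
that, if the partner moves along the light-like direction $n$, the mean
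hadron momentum is
\begin{equation}\label{main}
\langle P^\mu\rangle=D_2\,p^\mu+\kappa\,\frac{n^\mu}{n\cdot v}\;,
\qquad \kappa=M-mD_2\;,
\end{equation}
whatever the momentum of the quark. In hadronic collisions this leads to
\begin{equation}\label{new}
\frac{d\sigma^H}{d\Pt\,dY}=\sum_\pm\int\frac{dz}{z}\,D(z)\;
\sigma_\pm\!\left(\frac{\Pt}{z},\,Y\mp\Delta\right),\qquad
\Delta=\frac12\log\frac{M^2+\Pt^2}{z^2m^2+\Pt^2}\;.
\end{equation}
Here $\sigma_\pm=\frac12(1\pm a)\,\sigma_b$, where
$\sigma_b(\pt,y)=d\sigma^b/d\pt dy$ is the best available perturbative
spectrum, and $a(\pt,y)$ is the ratio of Born cross sections given in
eq.~(\ref{adef}). The terms neglected in eq.~(\ref{new}) are of relative
order
\begin{equation}\label{errors}
\frac{\Lambda^2}{m^2}\;,\qquad \as(m)\,\frac{\Lambda}{m}\;,\qquad
\frac1{N_c^2}\,\frac{\Lambda}{m}\;.
\end{equation}
Three points follow.
\begin{itemize}
\item[1] The integral of eq.~(\ref{new}) over $Y$ is eq.~(\ref{conv}). For
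this spectrum the method of refs.~\cite{CN,Nason} is therefore valid at all
$\pt$, with the accuracy (\ref{errors}).
\item[2] At fixed rapidity the recipe (\ref{recipe}) has an unsuppressed
error of order $\Lambda/m$.
\item[3] The coefficient $\kappa$ depends on the quark mass, as
$\as(m)^{N_c/\beta_0}$, with $\beta_0=(11N_c-2n_f)/3$.
\end{itemize}
The next three sections contain the derivation.

\section{The impulse of the colour field}\label{sec:impulse}
Consider $\sigma^H[f]=\int d\sigma^H f(P)$, with $f$ smooth. In the rest
frame of the quark, divide its history at a time $t_0=1/\mu$ after the hard
collision, with $\Lambda\ll\mu\ll m$. I follow the velocity of the quark,
$\vec\pi/m$, where $\vec\pi=-i\vec\nabla-g\vec A$ is the kinetic momentum.

{\em Before $t_0$} the process takes place in a region much smaller than
$1/\Lambda$. By item 1, non-perturbative effects enter through local
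gauge-invariant operators. A constant potential can be gauged away, and the
field strength has dimension two, so that no operator gives a term linear in
$\Lambda$. The beams give none either; in particular, the intrinsic
transverse momenta average to zero. The velocity distribution at $t_0$,
expressed in terms of a short-distance mass, is thus the perturbative one up
to quadratic terms.

{\em After $t_0$} the quark is described by the Hamiltonian
\begin{equation}
H=H_{\rm light}+gA_0^aT^a+\frac{\vec\pi^{\,2}}{2m}
-C_{\rm mag}\,\frac{g\,\vec\sigma\cdot\vec B^aT^a}{2m}+\ldots\;,
\end{equation}
whose Heisenberg equation is the Lorentz force law \cite{Wong}
\begin{equation}\label{lorentz}
\frac{d\vec\pi}{dt}=g\vec E^aT^a+{\cal O}(\Lambda^3/m)\;.
\end{equation}
The remainder contains the magnetic and spin-dependent forces. A smooth
function $\phi$ of the velocity therefore changes at the rate
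$(g/m)\,T^a\vec E^a\cdot\vec\nabla\phi$. Operator ordering matters only at
order $1/m^2$, since each commutator brings one more derivative of $\phi$.
The rate has an explicit factor $1/m$, and so its expectation value can be
taken in the static limit. The quark, and all other partons resolved at the
scale $\mu$, are then Wilson lines leaving the collision point.

{\em At late times} the quark is bound in a hadron of velocity $\vec u$, and
the mean force on it vanishes. A bound quark moves on average with its
hadron. Hence $\vec\pi=m\vec u+\vec k$, with $\langle\vec k\rangle=0$ and
$\langle\vec k^{\,2}\rangle={\cal O}(\Lambda^2)$, and the averages of
$\phi(\vec\pi/m)$ and $\phi(\vec u)$ agree up to order $\Lambda^2/m^2$. The
hadron momentum is its four-velocity times its mass, which on average exceeds
$m$ by $\Lb$.

The perturbative cross section $\sigma^b[f]$ obeys the same relations, with
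the same initial distribution, the perturbative force, and the pole mass $m$
in place of the hadron mass. Taking the difference, one finds at first order
\begin{equation}\label{master}
\sigma^H[f]=\sigma^b[f]+\int d\sigma^b\,
\big(\Lb\,v^\mu+I^\mu\big)\frac{\partial f}{\partial p^\mu}\;,
\end{equation}
\begin{equation}\label{impulse}
I^\mu=\int_0^\infty dt\,
\big\langle\, gT^aF_a^{\mu\nu}(vt)\,v_\nu\big\rangle_{\rm NP}\;.
\end{equation}
The average is an expectation value in the state created by the Wilson lines,
and NP means that its perturbative value is subtracted. The subtracted
integral comes from $t\sim1/\Lambda$, which allows the lower limit to be
moved from $t_0$ to zero. Like $D_N$ and $\Lb$, it must be used together with
the perturbative calculation that defines it. A similar integral of the
colour force is familiar from single-spin asymmetries \cite{Burkardt}.

Equation~(\ref{master}) holds for any $N_c$. It makes no reference to
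$\pt/m$, or to the nature of the incoming partons.

\section{Fixing the impulse with $e^+e^-$ data}\label{sec:ee}
In general $I^\mu$ depends on the directions and colours of all the lines.
Now take $N_c$ large. In a given colour flow the lines pair up into dipoles.
Each dipole, joined to its image in the conjugate amplitude, forms a closed
Wilson loop. The field in eq.~(\ref{impulse}) is inserted in the loop that
contains the heavy quark. By item 3 the other loops factor out, and by
unitarity each of them, once normalized, equals one.

Thus $I^\mu$ depends only on $v$ and on the direction $n$ of the partner. It
is the same whether the partner is an antiquark, a gluon or a remnant. A
Wilson line is unchanged when $n$ is rescaled, and so for $n^2=0$ the vector
$I^\mu$ is a combination of $v^\mu$ and $n^\mu/n\cdot v$ with constant
coefficients. Since $F^{\mu\nu}$ is antisymmetric, $I\cdot v=0$. Therefore
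\begin{equation}\label{drag}
I^\mu=\kappa\left(\frac{n^\mu}{n\cdot v}-v^\mu\right),
\end{equation}
with a universal $\kappa$. By the same argument the fractions of the hadron
species, and hence $\Lb$, are universal at leading power. In its rest frame
the quark simply receives a mean momentum $\kappa$ towards its partner. This
use of the symmetry of Wilson lines follows the one made by Lee and Sterman
for event shapes \cite{LS}.

The identity of the partner depends on the resolution $\mu$, and so must
$\kappa$. In the quark rest frame, the dipole emits a soft gluon of energy
$\omega$, at an angle $\theta$ from $n$, with the eikonal probability
\begin{equation}
dw=\frac{N_c\as}{2\pi}\,\frac{d\omega}{\omega}\,\frac{d\Omega}{4\pi}
\left(\frac{2}{1-\cos\theta}-1\right).
\end{equation}
If $\mu$ is lowered below $\omega$, this gluon becomes the partner. After the
azimuthal average, the impulse is then multiplied by $\cos\theta$. Emissions
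from other dipoles do not change the partner. Since eq.~(\ref{master}) cannot
depend on $\mu$,
\begin{equation}\label{rge}
\frac{d\log\kappa}{d\log\mu}=\frac{N_c\as}{2\pi}\int\frac{d\Omega}{4\pi}\,
\frac{1+\cos\theta}{1-\cos\theta}\,(\cos\theta-1)=-\frac{N_c\as}{2\pi}\;.
\end{equation}
The collinear singularity cancels, so that no regulator spoils the rescaling
invariance used above. With $d\as/d\log\mu=-\beta_0\as^2/2\pi$ one gets
$\kappa(\mu)\propto\as(\mu)^{N_c/\beta_0}$. The same kind of reasoning gave
the anomalous scaling of event shapes in refs.~\cite{DH,FHPSZ}, where the
exponent has an extra factor $8(1-\log2)$.

The eikonal approximation ends at $\omega\sim m$ in every process. With
$\kappa=\kappa(m)$ all terms $(\as\log m/\Lambda)^k$ are therefore included.
The partner can then be read from the Born process, with a relative error of
order $\as(m)$.

In $e^+e^-$ annihilation at energy $Q\gg m$ the partner is the antiquark,
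whose direction is light-like up to powers of $m/Q$. The components of
$n^\mu/n\cdot v$ in the centre-of-mass frame are of order $m/Q$, and can be
dropped. Equations (\ref{master}) and (\ref{drag}), with $f=(P^0)^{N-1}$,
give
\begin{equation}\label{DN}
D_N=1-(N-1)\,\frac{\kappa-\Lb}{m}\;,
\end{equation}
which is the known dependence on $N$ \cite{JR,NW}. Setting $N=2$ yields
$\kappa=M-mD_2$. Inserting this in $\langle P\rangle=p+\Lb v+I$ yields
eq.~(\ref{main}).

\section{Hadronic collisions}\label{sec:had}
At the Born level and at large $N_c$ the partner of the heavy quark is always
a beam remnant, with $n_\pm=(1,0,0,\pm1)$. In $q\bar q\to b\bar b$ the $b$
takes the colour of the incoming quark, and is connected to the remnant which
that quark left behind.

In $gg\to b\bar b$, let gluon 1 move along $n_+$, and let $\eta=y-\bar y$ be
the rapidity difference of $b$ and $\bar b$. For all helicities the Born
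amplitude is proportional to the colour matrix
\begin{equation}\label{gg}
\tau_2\,t^{a_1}t^{a_2}+\tau_1\,t^{a_2}t^{a_1}\;,\qquad
\tau_1=1-\tau_2=\frac{2p_1\cdot p}{\hat s}=\frac1{1+e^\eta}\;.
\end{equation}
In the first term the $b$ takes the colour of gluon 1. The probability of the
partner $n_+$ is thus
$\tau_2^2/(\tau_1^2+\tau_2^2)=\frac12(1+\tanh\eta)$. Summing over channels at
fixed $\pt$ and $y$, the probabilities of $n_\pm$ are $\frac12(1\pm a)$, with
\begin{equation}\label{adef}
a(\pt,y)=\frac{\int d\eta\,
\big(\sigma_{gg}\tanh\eta+\sigma_{q\bar q}-\sigma_{\bar qq}\big)}
{\int d\eta\,\big(\sigma_{gg}+\sigma_{q\bar q}+\sigma_{\bar qq}\big)}\;.
\end{equation}
Here $\sigma_{ij}$ is the Born value of $d\sigma/d\pt\,dy\,d\eta$ with parton
$i$ moving along $n_+$. For the $\bar b$ the two quark terms in the numerator
change sign.

The vectors $n_\pm$ have no transverse component, and
$n_\pm\cdot v=\mt e^{\mp y}/m$. Using
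$\delta y=(p^0\delta p^3-p^3\delta p^0)/\mt^2$, eq.~(\ref{main}) gives
\begin{equation}\label{shifts}
\langle\vec P_{\rm\scriptscriptstyle T}\rangle
=D_2\,\vec p_{\rm\scriptscriptstyle T}\;,\qquad
\langle Y\rangle=y\pm\Db\;,\qquad \Db=\frac{\kappa\,m}{\mt^2}\;.
\end{equation}

To obtain eq.~(\ref{new}), draw $z$ from $D(z)$ and set
\begin{equation}\label{map}
P^\mu=z\,p^\mu+\frac{M^2-z^2m^2}{2z\,n\cdot p}\;n^\mu\;.
\end{equation}
Then $P^2=M^2$ and $n\cdot P=z\,n\cdot p$. For $n=n_\pm$ this means
$\Pt=z\pt$ and $Y=y\pm\Delta$, which is eq.~(\ref{new}). By eq.~(\ref{DN}),
$\langle(1-z)^2\rangle=1-2D_2+D_3$ has no term of order $\Lambda/m$, so that
eq.~(\ref{map}) can be linearized. Its last term becomes
$(M-zm)\,n^\mu/n\cdot v$, and its average is eq.~(\ref{main}).

Equation~(\ref{new}) thus has the accuracy (\ref{errors}). For $\Pt\gg m$ one
has $\Delta\to0$, and it reduces to collinear factorization with the full
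function $D(z)$. Its terms of second order at $\Pt\sim m$ are only an
interpolation.

\section{A check, and the effect of finite $N_c$}\label{sec:check}
Equation~(\ref{master}) can be tested, at any $N_c$, against the diagrammatic
calculation of ref.~\cite{MMNO2}. Give the gluon a mass $\lambda$. At order
$g^2$ the expectation value of the field is the retarded field of the lines.
A line of colour $T_j$ and direction $u$, with $u^2=0$ or 1, produces
$A^\mu=gT_ju^\mu\int_0^\infty ds\,G(x-su)$. For positive times, the part of
the retarded propagator $G$ that depends on $\lambda$ is
\begin{equation}
h(r)=-\frac{\lambda\,J_1(\lambda\sqrt r)}{4\pi\sqrt r}\,\theta(r)\;,
\qquad r=x^2\;,\qquad \int_0^\infty dt\,h(t^2)=-\frac{\lambda}{4\pi}\;.
\end{equation}
Let $\gamma=u\cdot v$ and $b=\gamma^2-u^2$. On the quark line one has
$r=(vt-su)^2$ and $dr/ds=-2\sqrt{bt^2+u^2r}$, and so
\begin{equation}
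F^{\mu\nu}v_\nu=gT_j\,(\gamma v-u)^\mu
\int_{0^-}^{t^2}dr\,\frac{t\,h'(r)}{\sqrt{bt^2+u^2r}}\;.
\end{equation}
The quark exerts no force on itself. For the other lines, integrate by parts
in $r$, and then over $t$. The boundary term is $h(t^2)/\gamma$. In the
remaining term the order of integration can be exchanged, using
$\int_{\sqrt r}^\infty dt\,t\,(bt^2+u^2r)^{-3/2}=1/(b\gamma\sqrt r)$. The
double integral is
$-(\lambda/4\pi)(1+u^2/b)/\gamma=-\lambda\gamma/(4\pi b)$. Hence
\begin{equation}\label{oneloop}
I^\mu=\kappa\sum_jc_j\,
\frac{\gamma_j\,(u_j-\gamma_jv)^\mu}{\gamma_j^2-u_j^2}\;,\qquad
c_j=-\frac{\langle T\cdot T_j\rangle}{C_F}\;,\qquad \sum_jc_j=1\;,
\end{equation}
with $\kappa=-C_F\as\lambda$. The self-energy of the Yukawa field gives
$\Lb=-C_F\as\lambda/2$. The gluon mass is only a probe of the infrared
region, and these signs say nothing about the physical $\kappa$ and $\Lb$.

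For pair production, call $c_\pm$ the weights of the beams and $\bar c$ that
of the antiquark, for which $\gamma=(\mt^2\cosh\eta+\pt^2)/m^2$. The shifts
are
\begin{equation}\label{fullshift}
\frac{\delta\pt}{\pt}=-\frac{\kappa-\Lb}{m}
-\frac{\kappa}{m}\,\frac{\bar c}{\gamma-1}\;,\qquad
\delta y=\frac{\kappa m}{\mt^2}\,(c_+-c_-)
-\frac{\kappa}{m}\,\frac{\bar c\,\gamma\sinh\eta}{\gamma^2-1}\;.
\end{equation}
In the $q\bar q$ channel $C_Fc_+=2C_F-C_A/2$, $C_Fc_-=C_A-2C_F$ and
$C_F\bar c=C_F-C_A/2$. In the partonic rest frame, with $\rho=4m^2/\hat s$,
one has $\eta=2y$, $\gamma=2/\rho-1$ and $m^2/\mt^2=\rho\cosh^2y$. Thus
\begin{align}
\frac{\delta\pt}{\pt}&=\frac{\as\lambda}{2m}\,
\frac{2C_F-C_A\rho}{2(1-\rho)}\;,\\
\delta y&=\frac{\as\lambda}{2m}\left[(3C_A-8C_F)\,\rho\cosh^2y
-(C_A-2C_F)\,\frac{\rho(2-\rho)}{4(1-\rho)}\,\sinh2y\right].
\end{align}
These are exactly eqs.~(6.3) and (6.4) of ref.~\cite{MMNO2}, which were
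obtained from the real and virtual graphs at next-to-leading order in the
soft expansion. At this order, therefore, eq.~(\ref{master}) misses no linear
term.

Equation~(\ref{fullshift}) can also be evaluated for gluon fusion. The matrix
(\ref{gg}) has squared norm $N_cC_F(C_F-N_c\tau_1\tau_2)$, of which $C_F/2$
comes from the $b\bar b$ singlet. Calling $f_1$ the singlet fraction, and
using $\bar c=1$ for a singlet and $\bar c=-1/(N_c^2-1)$ for an octet,
\begin{equation}
f_1=\frac1{N_c^2-1-2N_c^2\tau_1\tau_2}\;,\qquad
\bar c=\frac{N_c^2f_1-1}{N_c^2-1}\;.
\end{equation}
The matrix $t^{a_1}t^{a_2}$ is an eigenvector of $T\cdot T_1$ with eigenvalue
$-N_c/2$. By colour conservation, the mean value of $T\cdot T_2$ in it is
$1/(4C_F)$. The same holds with $1\leftrightarrow2$, and the interference
terms cancel in $c_+-c_-$. This leaves
\begin{equation}
c_+-c_-=\frac{N_c^4}{N_c^2-1}\,f_1\,(\tau_2-\tau_1)\;.
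\end{equation}
For $N_c=3$ this lies between $81/64$ and $81/56$ times its planar value
$\tanh\eta$, while $1/64\le\bar c\le11/56$. Since
$\gamma-1\ge2\pt^2/m^2$, the extra term in $\delta\pt/\pt$ is at most
$(11/112)\,\kappa m/\pt^2$ in magnitude.

With the physical $\kappa$, this is only an estimate of the $1/N_c^2$ terms,
because dipoles need not add beyond one-gluon exchange. It indicates that
these terms are enhanced near the pair threshold, and so for $\pt$ well below
$m$.

\section{Consequences for $B$ production}\label{sec:pheno}
The recipe (\ref{recipe}), applied in a frame of rapidity $y_0$, gives
\begin{equation}\label{sinh}
\sinh(y-y_0)=e^\Delta\sinh(Y-y_0)\;,
\end{equation}
that is, a mean shift $-\Db\tanh(y-y_0)$. This agrees with
eq.~(\ref{shifts}) only for $y_0\to\pm\infty$, the frame that moves with the
colour partner. In the partonic rest frame the recipe gives
$-\Db\tanh(\eta/2)$. The result for gluon fusion, $+\Db\tanh\eta$, has the
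opposite sign.

Now take the collider frame, $y_0=0$. The transverse shifts of the two
prescriptions are equal, and so at first order
\begin{equation}\label{diff}
\frac{d\sigma^{\rm recipe}}{d\Pt\,dY}-\frac{d\sigma^H}{d\Pt\,dY}
=\Db\,\frac{\partial}{\partial Y}\Big[(\tanh Y+a)\,\sigma_b\Big]\;.
\end{equation}
For the sum of $b$ and $\bar b$ in $pp$ or $p\bar p$ collisions, $\sigma_b$
is even in rapidity. At $Y=0$ one then has
\begin{equation}\label{central}
\frac{d\sigma^{\rm recipe}}{d\sigma^H}=1+\Db\,\big(1+a'\big)\;,\qquad
a'=\frac{\partial a}{\partial y}\bigg|_{y=0}\;.
\end{equation}

The sign of $a'$ follows from the shape of the gluon density. The quark terms
in the numerator of eq.~(\ref{adef}) cancel in the sum of $b$ and $\bar b$.
The gluon term depends on $y$ only through $x_1g(x_1)\,x_2g(x_2)$, where
$x_{1,2}=\mt e^{\pm y}(1+e^{\mp\eta})/\sqrt S$. With
$\ell(x)=-d\log(xg)/d\log x$, one finds
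\begin{equation}
a'\propto\int d\eta\;\sigma_{gg}\,\tanh\eta\;\big[\ell(x_2)-\ell(x_1)\big]\;,
\qquad x_2=e^\eta x_1\;,
\end{equation}
with a positive coefficient. The integrand is non-negative if $\ell$ does not
decrease with $x$, as is the case for $xg\propto x^{-\delta}(1-x)^\beta$ with
$\beta\ge0$. The excess in eq.~(\ref{central}) is then at least $\Db$.

For the numerical values I use the second moment fit of ref.~\cite{CN}. It
has $D(z)\propto z^\alpha(1-z)$, with $\alpha=29.1$ for $m=4.75$~GeV, as
quoted in ref.~\cite{LHC}. Taking for $M$ the $B$ meson mass, 5.28~GeV,
\begin{equation}
D_2=\frac{\alpha+1}{\alpha+3}=0.938\;,\qquad \kappa=0.83~{\rm GeV}\;.
\end{equation}
The fits for $m=4.5$ and 5~GeV, $\alpha=34$ and 25.6, give $\kappa=1.02$ and
0.63~GeV. The resulting values of $\Db$ are shown in table~\ref{tab}. Much of
the effect comes from the difference between $M$ and $m$. If the recipe is
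used with $M=m$, the $\tanh Y$ term in eq.~(\ref{diff}) is multiplied by
$m(1-D_2)/\kappa=0.36$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|cccc}
$\pt$ (GeV) & 2.5 & 5 & 10 & 20\\ \hline
$\Db$ & 14\% & 8\% & 3\% & 1\%\\
$(11/112)\,\kappa m/\pt^2$ & 6\% & 1.5\% & 0.4\% & 0.1\%
\end{tabular}
\end{center}
\caption{\it First row: minimum excess of the collider-frame recipe at $Y=0$,
from eq.~(\ref{central}). Second row: largest relative shift of $\pt$ due to
finite $N_c$ in gluon fusion, in the one-gluon estimate. \label{tab}}
\end{table}

The existence of the excess does not depend on the expansions in $1/N_c$ and
$\as$. Suppose that all parton densities follow a common power of $x$ in the
relevant range. The luminosity then depends only on $x_1x_2$, and the whole
process, including the Wilson lines, is invariant under longitudinal boosts.
The quark distribution is flat, and the distribution of $Y-y$ does not depend
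on $y$. Each quark gives one hadron (neglecting bottomonium), and so
$d\sigma^H/dY=d\sigma^b/dy$. By eq.~(\ref{sinh}), the recipe instead
multiplies the cross section at $Y=0$ by
\begin{equation}
\left\langle\sqrt{\frac{M^2/z^2+\pt^2}{m^2+\pt^2}}\,\right\rangle\ \ge\
\sqrt{\frac{M^2/D_2^2+\langle\pt^2\rangle}{m^2+\langle\pt^2\rangle}}\;.
\end{equation}
The inequality holds for any positive $D(z)$. It is Jensen's inequality,
applied in turn to the independent variables $z$ and $\pt^2$, in each of
which the square root is convex. For
$\langle\pt^2\rangle\le(7~{\rm GeV})^2$ the spurious increase of $d\sigma/dY$
is at least 6\%.

The right-hand side of eq.~(\ref{diff}) integrates to zero over $Y$, so that
the central excess is compensated at larger rapidities. The correction should
matter most in ratios of forward to central cross sections, where much of the
scale uncertainty cancels.

\section{Conclusions}\label{sec:concl}
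Under the assumptions of section~\ref{sec:frag}, the second moment of the
$e^+e^-$ spectrum determines the leading effect of fragmentation at all
transverse momenta. The transverse momentum is rescaled by $D_2$, as was
previously assumed. The rapidity moves towards the colour-connected beam by
$m(M-mD_2)/\mt^2$. Equation~(\ref{new}) includes both effects, and can be
applied to existing FONLL or NNLO spectra with no new fit. It removes an
error of order $\Lambda/m$ that higher perturbative orders cannot cure.

I have not evaluated eq.~(\ref{new}) with realistic parton densities, or
compared it with data. The numbers above come from substituting published
parameters in the formulae. They are too small to reopen the Tevatron
problem.

Some problems remain. The terms of order $\as\Lambda/m$ have not been
computed, and those of order $\Lambda/(N_c^2m)$ have only been estimated. The
result refers to the sum over $b$ hadrons, and its use for a single species
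requires the usual assumption of a constant fragmentation fraction. Finally,
interactions with the underlying event are left out. The observed dependence
of the $\Lambda_b$ fraction on multiplicity \cite{LHCb} suggests that they
play a role at the LHC, and $e^+e^-$ data cannot constrain them.

\end{document}
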